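\documentclass[11pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{parskip}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Af}{\mathbb{A}_f}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\ct}{\mathrm{ct}}
\newcommand{\sm}{\mathrm{sm}}
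\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Cong}{\mathrm{Cong}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\ev}{\mathrm{ev}}

\title{Derived Hecke action on the trivial cohomology of reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the action of the derived Hecke algebra on the Hecke trivial cohomology of any connected reductive group over a number field. For every prime $\ell$, the full and the strict derived Hecke algebras act on the trivial $\Q_\ell$-cohomology through the same quotient of an exterior algebra built from algebraic $K$-theory. The rational structure coming from $K$-theory preserves rational cohomology. The description holds over $\Z_\ell$ for almost all $\ell$, and the module is free when the arithmetic manifold is compact. This extends theorems of Venkatesh and Sahu on division algebras. The new ingredients are a bound on congruence classes that is uniform in the place and in the coefficients, and an $\ell$-adic form of Franke's model for the trivial cohomology of a noncompact arithmetic manifold.
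\end{abstract}

\section{Introduction}

The derived Hecke algebra of Venkatesh \cite{V} is a graded enlargement of the Hecke algebra acting on the $\ell$-adic cohomology of an arithmetic manifold. On the summand attached to a tempered cusp form, it is expected to act through the exterior algebra on the dual of a motivic cohomology group, compatibly with rational structures. An archimedean counterpart is proposed in \cite{PV}. At the opposite extreme from the tempered eigensystems lies the trivial one, $T\mapsto\deg(T)$. This article proves a statement of the same shape for the trivial eigensystem of every reductive group.

Let $\sG$ be a connected reductive group over a number field $F$, and let $Y=Y(\sK_f)$ be its arithmetic manifold at a neat level. We write $H^*(Y,\cdot)_\tr$ for the generalized eigenspace of the trivial eigensystem. The \emph{full} derived Hecke algebra $\TT_\ell$ consists of limits of operators modulo $\ell^n$ supported at arbitrary good places prime to $\ell$. Its \emph{strict} subalgebra $\TT'_\ell$ allows operators of positive degree only at places with $q_v\equiv1\pmod{\ell^n}$; see Section~\ref{s3}. Our starting point is the following result.

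\begin{theorem}[Venkatesh, Sahu]\label{old}
Let $\sG=\SL_1(\mathsf D)$ for a central division algebra $\mathsf D$ over $F$. For all but finitely many $\ell$, the algebra $\TT'_\ell$ preserves $H^*(Y,\Z_\ell)_\tr$, which is free over the image of $\TT'_\ell$. After inverting $\ell$, this image is spanned by the cup products with a subalgebra of stable classes in $H^*(Y,\Q)$.
\end{theorem}

Venkatesh \cite[\S5]{V} proved this for imaginary quadratic $F$, where he also treated the full algebra. The case of a general $F$ is due to Sahu \cite[Theorems 1.3 and 1.5]{Sa}. Tori are discussed in \cite{V}, and Kwon \cite{Kw}, continuing joint work with Kim, describes the action modulo $\ell$ for the multiplicative group.

Theorem~\ref{old} has three restrictions. The group is an anisotropic inner form of a special linear group, so that $Y$ is compact and Quillen's computation \cite{Q1} for general linear groups over finite fields applies. Finitely many $\ell$ are excluded even from the rational statement. Finally, over a general $F$ only the strict algebra is considered. We remove all three.

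Let $V=\bigoplus_{d\ge1}V_d$ be the space of indecomposable Weyl invariant polynomials of $\sG$, with its Galois action. Thus $\bigoplus V_d(1-d)$ is Gross's motive of $\sG$ \cite{Gr}. For a finite Galois extension $E/F$ splitting $\sG$, put
\[
L=\bigoplus_{d\ge1}L_d,\qquad L_d=\Hom_{\Gal(E/F)}\big(V_d,\,K_{2d-1}(\mathcal O_E)\otimes\Q\big).
\]
For an inner form of a split group with fundamental degrees $d_i$, this is $\bigoplus_iK_{2d_i-1}(\mathcal O_F)\otimes\Q$. Its dimension is the usual defect $\delta$ of $Y$. In Section~\ref{s2} we construct a homomorphism of graded algebras
\[
\kappa:\Lambda L^\vee\longrightarrow H^*(Y,\Q),\qquad \deg L_d^\vee=2d-1 .
\]
Its image is the \emph{stable subspace} $H^*(Y,\Q)_\st$, which for $\SL_1(\mathsf D)$ is the one defined in \cite{Sa}. Let $H^*(Y,\Z_\ell)_\st$ be the preimage of $H^*(Y,\Q)_\st\otimes\Q_\ell$, and let $\St_{\ell,n}$ be its image in $H^*(Y,\Z/\ell^n)$.

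The first step compares stable classes with congruence classes. Let $\Cong_{\ell,n}\subseteq H^*(Y,\Z/\ell^n)$ be the algebra generated by the congruence classes at all good places $v\nmid\ell$. Let $\Cong'_{\ell,n}$ be the subalgebra obtained from those with $q_v\equiv1\pmod{\ell^n}$.

\begin{proposition}\label{cong}
There are positive integers $c_\ell$, equal to $1$ for almost all $\ell$, such that for all primes $\ell$ and all $n\ge1$,
\[
c_\ell\,\Cong_{\ell,n}\subseteq\St_{\ell,n}\qquad\text{and}\qquad c_\ell\,\St_{\ell,n}\subseteq\Cong'_{\ell,n}.
\]
\end{proposition}

For $\SL_1(\mathsf D)$ and large $\ell$, the equality $\Cong'_{\ell,n}=\St_{\ell,n}$ is \cite[Proposition 1.2]{Sa}.

Following \cite{Sa}, call a class \emph{super-trivial} if its two pullbacks to every Hecke correspondence at a good place agree. Derived Hecke operators act on such classes by cup product, and this is how Theorem~\ref{old} is proved. If $Y$ is not compact, the trivial cohomology contains Eisenstein classes which need not be super-trivial; the weight two Eisenstein series on $\Gamma_0(N)$ is an example. Our second step is that the property holds on the Poincar\'e dual side, with denominators independent of the place.

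\begin{proposition}\label{super}
For every prime $\ell$, the space $H^*_c(Y,\Q_\ell)_\tr$ is spanned by super-trivial classes of $H_c^*(Y,\Z_\ell)$.
\end{proposition}

Together these give the main result.

\begin{theorem}\label{main}
Let $\sG$ be any connected reductive group over a number field, and let $\sK_f$ be any neat level.
\begin{enumerate}
\item For every prime $\ell$, the full derived Hecke algebra $\TT_\ell$ preserves $H^*(Y,\Q_\ell)_\tr$. For $t\in\TT_\ell$ the class $t(1)$ is stable, and
\[t(x)=x\cup t(1)\qquad\text{for all }x\in H^*(Y,\Q_\ell)_\tr.\]
\item For every prime $\ell$, the algebras $\TT_\ell\otimes\Q$ and $\TT'_\ell\otimes\Q$ have the same image in the endomorphisms of $H^*(Y,\Q_\ell)_\tr$. It is the image of $\Lambda L^\vee\otimes\Q_\ell$, acting by cup product through $\kappa$. The rational form $\Lambda L^\vee$ preserves $H^*(Y,\Q)_\tr$.
\item For almost all $\ell$, both $\TT_\ell$ and $\TT'_\ell$ act on $H^*(Y,\Z_\ell)_\tr$ through exactly the cup products with $H^*(Y,\Z_\ell)_\st$. In particular, $H^*(Y,\Z_\ell)_\st$ is free over their common image, with the unit class as a basis.
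\end{enumerate}
\end{theorem}

\begin{corollary}\label{compact}
Suppose that $Y$ is compact, that is, the derived group of $\sG$ is anisotropic. Let $\Ch\subseteq H^*(Y,\Q)$ be the algebra of characteristic classes, pulled back from the classifying space of the maximal connected compact subgroup. Then cup product gives an isomorphism
\[
H^0(Y,\Q)_\tr\otimes\Ch\otimes\Lambda L^\vee\xrightarrow{\ \sim\ }H^*(Y,\Q)_\tr .
\]
For every $\ell$, the algebra $\TT_\ell\otimes\Q$ acts on $H^*(Y,\Q_\ell)_\tr$ through an exterior algebra on $\delta$ generators, over which this space is free. For almost all $\ell$ the same holds over $\Z_\ell$.
\end{corollary}

The identification in Theorem~\ref{main}(ii) obeys a reciprocity law: evaluation of Galois cohomology classes at a Frobenius element corresponds to a derived Hecke operator at the underlying place (Proposition~\ref{recip}). So (ii) is the analogue of Venkatesh's rationality conjecture for the trivial eigensystem. When $\delta=0$, it says that operators of positive degree kill $H^*(Y,\Q_\ell)_\tr$, as anticipated for Shimura varieties in \cite[\S1.6]{V}. For noncompact $Y$, the module and the kernel of $\kappa$ are described in Proposition~\ref{module}. Examples in Section~\ref{s6.3} show that freeness can fail without compactness, and that the integral statement (iii) can fail at any prescribed $\ell$.

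The proofs owe several ideas to earlier work. Producing congruence classes from \'etale Chern classes and Chebotarev's theorem is the method of \cite{V} and \cite{Sa}. Stabilization through a linear representation, and the treatment of characteristic classes, follow \cite{Sa}. With complex coefficients, the model of the trivial cohomology in Section~\ref{s5} is due to Franke \cite{Fr2}. What we add is its realization by $\ell$-adically bounded cochains, for which we rederive the model from \cite{Fr1} and \cite{BFG}.

\subsection{Notation and conventions}

Put $G=\Res_{F/\Q}\sG$. The field $F$ matters only in the definition of the Hecke algebras, and elsewhere we work with $G$. The letter $p$ denotes a rational prime and $v$ a finite place of $F$, with residue field $\F_v$ of size $q_v$. For an algebraic group $H$ over $\Q$ and a finite set $S$ of primes, we write $H(\Af)=H_S\times H^S$ with $H_S=\prod_{p\in S}H(\Q_p)$.

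A superscript $+$ on a subgroup of $G(\R)$ denotes its intersection with the identity component $G(\R)^0$. Let $\sK$ be a maximal compact subgroup of $G(\R)^0$, and let $\mathsf A$ be the identity component of the real points of the maximal split central torus of $G$. Set $\mathsf X=G(\R)^0/\sK\mathsf A$, $\delta=\rk G_\CC-\rk\sK-\dim\mathsf A$, and
\[
Y=Y(\sK_f)=G(\Q)^+\backslash\,\mathsf X\times G(\Af)/\sK_f .
\]
Dividing by $\mathsf A$ does not change the homotopy type. The level $\sK_f=\prod_vK_v$ is \emph{neat}, meaning that all groups $G(\Q)\cap g\sK_fg^{-1}$ are torsion-free. Thus $Y$ is an oriented manifold with finitely many components $\Gamma_j\backslash\mathsf X$. A place $v$ is \emph{good} if $K_v$ is hyperspecial.

Fix a minimal parabolic subgroup of $G$, a Levi factor of it, and a maximal torus $T$ in that factor. The letter $P$ denotes a standard parabolic subgroup, possibly $G$, with Levi decomposition $P=MN_P$. We take $E\subseteq\CC$ to be a finite Galois extension of $\Q$ which splits $T$ and contains $F$ and $\sqrt{-1}$.

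Cochain algebras are $E_\infty$-algebras, and their tensor products are derived. Diagrams and morphisms of diagrams are homotopy coherent. Over a $\Q$-algebra one may equally use commutative differential graded algebras.

\section{Stable classes and their realizations}\label{s2}

This section constructs $\kappa$ and describes its complex and $\ell$-adic realizations. We need the construction for all $P$.

\subsection{Classes attached to $K$-theory}

Let $\mathcal S_P=\Sym(X^*(T)_\Q)^{W_M}$. This is a graded polynomial algebra with an action of $\Gal(E/\Q)$. Let $V_P=\bigoplus V_{P,d}$ be its space of indecomposables, and put
\[
L_P^\vee=\bigoplus_dL_{P,d}^\vee,\qquad L_{P,d}^\vee=\big(V_{P,d}\otimes K_{2d-1}(\mathcal O_E)_\Q^\vee\big)_{\Gal(E/\Q)} .
\]
These objects are contravariant in $P$, and $L_G^\vee=L^\vee$ by Frobenius reciprocity. For a representation $\xi$ of $M_E$, let $s_d(\xi)\in\mathcal S_{P,d}$ be the sum of the $d$-th powers of its weights. These elements span $\mathcal S_{P,d}$, because $d$-th powers span $\Sym^d$ and Weyl orbit sums are virtual characters.

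By the Milnor--Moore theorem, $K_i(E)_\Q$ is the quotient of $H_i(\GL_\infty(E),\Q)$ by the Pontryagin products. Hence $\xi$ induces a map
\[
\kappa_d(\xi):H_{2d-1}(P(\Q),\Q)\to H_{2d-1}(\GL_\infty(E),\Q)\to K_{2d-1}(E)_\Q .
\]

Let $U$ be a maximal compact subgroup of $M(\CC)$. Then $H^{2d}(BU,\Q)=\mathcal S_{P,d}$, and suspension identifies $H^*(U,\Q)$ with $\Lambda V_P$, where $V_{P,d}$ has degree $2d-1$. The van Est isomorphism gives
\[
\beta:\Lambda V_P\otimes\CC\xrightarrow{\ \sim\ }H^*_\ct(M(\CC),\CC),
\]
naturally in the reductive group. For the standard representation of $\GL_m$, the class $\beta(s_d)$ is the Borel class. It is additive for direct sums, so it kills Pontryagin products and defines the regulator $r:K_{2d-1}(E)_\Q\to\CC$.

We use the theorems of Dirichlet and Borel \cite{Bo} in the following form. Let $c$ be complex conjugation. The functionals $r\circ\tau$, for $\tau\in\Gal(E/\Q)$, span $K_{2d-1}(\mathcal O_E)^\vee_\CC$. The relations among them are generated by $r\circ c\tau=(-1)^{d-1}r\circ\tau$, together with $\sum_\tau r\circ\tau=0$ if $d=1$. For $i\ge2$, the group $K_i(\cdot)_\Q$ is the same for $\mathcal O_E$ and all its localizations, and it vanishes for even $i$.

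\begin{lemma}\label{factor}
There is a Galois equivariant linear map
\[\kappa_d:V_{P,d}\to\Hom\big(H_{2d-1}(P(\Q),\Q),K_{2d-1}(E)_\Q\big)\]
sending the class of $s_d(\xi)$ to $\kappa_d(\xi)$ for every $\xi$.
\end{lemma}

\begin{proof}
Clearly $\tau\circ\kappa_d(\xi)=\kappa_d({}^\tau\xi)$. For $d=1$, both $s_1(\xi)$ and $\kappa_1(\xi)$ are given by $\det\xi$. Let $d\ge2$. By naturality, $r\circ\tau\circ\kappa_d(\xi)$ is the pullback to $P(\Q)$ of $\beta(\tau s_d(\xi))$. It therefore depends linearly on the class of $s_d(\xi)$ in $V_{P,d}$. The maps $r\circ\tau$ are jointly injective, which proves the lemma.
\end{proof}

For a subgroup $\Gamma\subseteq P(\Q)$ we obtain a map
\[
\kappa:L_{P,d}^\vee\to H^{2d-1}(\Gamma,\Q),\qquad x\otimes e\mapsto e\circ\kappa_d(x).
\]
When $d=1$ we require $\Gamma$ to be arithmetic, so that characters take unit values on it.

\begin{definition}
Applying this to the groups $\Gamma_j$ and taking cup products defines $\kappa:\Lambda L^\vee\to H^*(Y,\Q)$. Its image is $H^*(Y,\Q)_\st$.
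\end{definition}

\subsection{Complex coefficients}

Let $V^-_P=\bigoplus V_{P,d}^-$, where $V_{P,d}^-$ is the subspace on which $c$ acts by $(-1)^{d-1}$. Choose $U$ stable under a Cartan involution $\theta$ of $M$, and let $\sK_M=(U^\theta)^0$. Then $H^*_\ct(M(\R)^0,\CC)\cong H^*(U/\sK_M,\CC)$. Let $\Ch(M)$ be the image of $H^*(B\sK_M,\CC)$ in this algebra.

\begin{proposition}\label{arch}
\begin{enumerate}
\item The map $V^-_{P,d}\otimes\CC\to L_{P,d}^\vee\otimes\CC$, $x\mapsto x\otimes r$, is bijective for $d\ge2$. For $d=1$ it is onto, and its kernel is spanned by the rational characters of $M$. The class $\kappa(x\otimes r)$ is the pullback of $\beta(x)$.
\item The classes $\beta(x)$ give an isomorphism $\Ch(M)\otimes\Lambda V_P^-\cong H^*_\ct(M(\R)^0,\CC)$.
\item We have $\dim L=\delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) follows from the presentation of $K_{2d-1}(\mathcal O_E)^\vee_\CC$ above and the proof of Lemma~\ref{factor}.

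On the characters of a $\theta$-stable real maximal torus we have $\theta=-c$. So $V_P^-$ is the $(-1)$-eigenspace of $\theta$. Cartan's theorem on symmetric pairs \cite[Ch.~X, \S\S4, 7]{GHV} says that this eigenspace has dimension $\rk U-\rk\sK_M$, which gives (iii). It also says that $H^*(U/\sK_M,\CC)\cong\Ch(M)\otimes\Lambda V_P^-$, in such a way that pullback to $U$ is the projection onto the second factor.

Up to a nonzero scalar, the restriction of $\beta(x)$ to $M(\R)^0$ is the pullback of $x$ along $U/\sK_M\to U$, $u\mapsto u\theta(u)^{-1}$. For $x\in V_P^-$, its further pullback to $U$ is $x-\theta^*x=2x$. So these classes generate $H^*(U/\sK_M,\CC)$ as a $\Ch(M)$-algebra, by the graded Nakayama lemma. Comparing dimensions gives (ii).
\end{proof}

\subsection{$\ell$-adic coefficients}\label{s2.3}

Let $R$ be a commutative $\Z[1/\ell]$-algebra. The Newton polynomial $s_d$ in the universal Chern classes is an \'etale class of degree $2d$ and twist $d$ on $B\GL_{m,R}$. Pull it back to $B(\GL_m(R))\times\operatorname{Spec}R$ and take slant products. As in \cite{So}, this gives maps
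\[
r_\ell:H_{2d-1}(\GL_\infty(R),\Z)\to H^1(R,\Z_\ell(d))
\]
which are natural in $R$. They kill Pontryagin products, since $s_d$ is additive. On $K_{2d-1}(R)$ they equal $\pm d$ times Soul\'e's Chern class.

Now let $R=\mathcal O_E[1/N]$, where $N\geq1$, and fix $d$. We use the following known facts. The map $K_{2d-1}(R)\otimes\Q_\ell\to H^1(R[1/\ell],\Q_\ell(d))$ is injective for all $\ell$. The map $K_{2d-1}(R)/\ell\to H^1(R[1/\ell],\Z/\ell(d))$ is injective for almost all $\ell$. For $d=1$ this is Kummer theory. For $d\ge2$ see \cite{So,DF} and \cite[VI.8.2]{We}.

Put $E_\infty=E(\mu_{\ell^\infty})$, and trivialize $\Z_\ell(1)$ using $\overline\Q\subseteq\CC$. For $\sigma\in\Gal(\overline\Q/E_\infty)$, evaluation $\ev_\sigma$ of cocycles at $\sigma$ is well defined on $H^1(E,\Z_\ell(d))$. Set
\[
e_\sigma=\ev_\sigma\circ r_\ell:K_{2d-1}(E)\to\Z_\ell .
\]

\begin{lemma}\label{span}
The $e_\sigma$ span a submodule of finite index in $\Hom(K_{2d-1}(R),\Z_\ell)$. For almost all $\ell$ they span the whole module.
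\end{lemma}

\begin{proof}
Some element of the abelian group $\Gal(E_\infty/E)$ acts on $\Q_\ell(d)$ by a scalar other than $1$. For almost all $\ell$ the same is true of $\Z/\ell(d)$. The cohomology of this group in these modules thus vanishes, and restriction to $E_\infty$ is injective on $H^1$. Hence the $e_\sigma$ have no common kernel on $K_{2d-1}(R)\otimes\Q_\ell$, nor on $K_{2d-1}(R)/\ell$ for almost all $\ell$. Since $K_{2d-1}(R)$ is finitely generated \cite{Q2}, Nakayama's lemma finishes the proof.
\end{proof}

\section{Hecke operators and duality}\label{s3}

We recall the formalism of \cite[\S2]{V}; see also \cite[\S3]{Sa}. Let $v$ be good and $g\in\sG(F_v)$. Put $Y_g=Y(\sK_f\cap g\sK_fg^{-1})$. There are two orientation preserving finite coverings $\pi_g,\widetilde\pi_g:Y_g\to Y$, namely the projection and right translation by $g$ followed by the projection. The operator $T_g=\pi_{g!}\widetilde\pi_g^*$ has degree $\deg\pi_g$. The trivial part of $H^*$ or $H_c^*$ is the common generalized kernel of the operators $T_g-\deg T_g$, at the good places whose residue characteristic is invertible in the coefficients.

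The Poincar\'e adjoint of $T_g$ is $T_{g^{-1}}$, which has the same degree. So $H^*(Y,\Q)_\tr$ and $H^*_c(Y,\Q)_\tr$ are in perfect duality. A class $y$ is \emph{super-trivial at $v$} if $\pi_g^*y=\widetilde\pi_g^*y$ for all $g\in\sG(F_v)$. It is \emph{super-trivial} if this holds at every good place, and it is then Hecke trivial.

Shrinking the level at $v$ gives a tower of coverings of $Y$ with group $K_v$, and hence a map $H^*(K_v,\Z/\ell^n)\to H^*(Y,\Z/\ell^n)$, $\alpha\mapsto\langle\alpha\rangle$. The classes $\langle\alpha\rangle$ are the \emph{congruence classes at $v$}. They are super-trivial at all places other than $v$, because right translation at such a place commutes with $K_v$. Their formation commutes with transfer \cite[Corollary 3.7]{Sa}.

For good $v\nmid\ell$, the local derived Hecke algebra acts on $H^*(Y,\Z/\ell^n)$. Its image is an algebra, linearly spanned by the operators
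\[
h_{g,\alpha}(x)=\pi_{g!}\big(\widetilde\pi_g^*x\cup\langle\alpha\rangle\big),\qquad\alpha\in H^*(K_v\cap gK_vg^{-1},\Z/\ell^n).
\]
For $g=1$ these are the cup products with congruence classes. Operators at distinct places commute in the graded sense.

Let $\TT_{\ell,n}$ be the algebra generated by all these operators. Then $\TT_\ell$ consists of the endomorphisms $\varprojlim t_n$ of $H^*(Y,\Z_\ell)$ given by compatible systems $t_n\in\TT_{\ell,n}$. The subalgebra $\TT'_\ell$ is generated by the classical operators and by the limits in which $t_n$ involves only places with $q_v\equiv1\pmod{\ell^n}$.

The next lemma is a dual form of \cite[Proposition 3.8]{Sa}.

\begin{lemma}\label{dual}
For each $t\in\TT_{\ell,n}$ there is $a\in\Cong_{\ell,n}$ such that
\[
\int_Yt(x)\cup y=\int_Yx\cup a\cup y
\]
for all $x\in H^*(Y,\Z/\ell^n)$ and all super-trivial $y\in H_c^*(Y,\Z/\ell^n)$.
\end{lemma}

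\begin{proof}
Let $h=h_{g,\alpha}$ be supported at $v$, and assume only that $y$ is super-trivial at $v$. The projection formula gives
\[
\int_Yh(x)\cup y=\int_{Y_g}\widetilde\pi_g^*x\cup\langle\alpha\rangle\cup\widetilde\pi_g^*y=\int_Yx\cup a(h)\cup y,
\]
where $a(h)=\widetilde\pi_{g!}\langle\alpha\rangle$ is a congruence class at $v$. The class $a(h)\cup y$ is super-trivial at every place other than $v$ at which $y$ is. Now $t$ is a linear combination of products $h_1\cdots h_k$ of such operators at \emph{distinct} places. By induction, $a(h_k)\cup\dots\cup a(h_1)$ works for such a product.
\end{proof}

\section{The algebra of congruence classes}\label{s4}

We first choose a stabilization map. The group $G_E$ is the product of the groups $\sG\times_{F,\iota}E$ over the embeddings $\iota:F\to E$. Choose representations $\xi_1,\dots,\xi_s$ of $G_E$, each factoring through one of these factors, such that the $s_d(\xi_i)$ span $V_{G,d}$ for every $d$. After adding trivial representations, we may assume that they have a common dimension $m\ge2\dim Y+3$.

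Choose a sufficiently divisible integer $N$ and put $R=\mathcal O_E[1/N]$. Then $E$ is unramified outside $N$, and $G$ and $T$ extend to reductive group schemes over $\Z[1/N]$. Moreover $G(\Z_p)=\prod_{v|p}K_v$ for $p\nmid N$, each $\Gamma_j$ lies in $G(\Z[1/N])$, and the $\xi_i$ are defined over $R$. Congruence classes at places prime to $N$ are pulled back along the reduction maps $\Gamma_j\to G(\F_p)$. The $\xi_i$ define maps
\[
\xi:G\to G'=\Res_{R/\Z[1/N]}\GL_m^s,\qquad\xi:Y\to\mathcal K^s,\quad\mathcal K=B\GL_\infty(R)^+,
\]
where $\mathcal K$ is Quillen's plus construction. It is an $H$-space with finitely generated homotopy groups, hence with finitely generated homology groups. Its rational cohomology is the exterior algebra on the spaces $K_{2d-1}(R)_\Q^\vee$. By Lemma~\ref{factor},
\begin{equation}\label{stable}
H^*(Y,\Q)_\st=\xi^*H^*(\mathcal K^s,\Q).
\end{equation}

\subsection{Finite groups of Lie type}

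For a cochain algebra $A$ with an endomorphism $\phi$, let $A_\phi=A\otimes_{A\otimes A}A$ be the homotopy coequalizer of $1$ and $\phi$ in algebras. It is functorial for \emph{equivariant} maps, meaning maps that commute with $\phi$ up to a given homotopy.

\begin{lemma}\label{free}
Let $A$ be an algebra over a $\Q$-algebra $k$, with an endomorphism $\phi$. Let $W$ be a finite free graded $k$-module in even degrees, also with an endomorphism $\phi$. Then every equivariant graded map $W\to H^*(A)$ is induced by an equivariant algebra map $\Sym W\to A$. Moreover $(\Sym W)_\phi\simeq\Sym(\operatorname{cone}(\phi-1))$.
\end{lemma}

\begin{proof}
Homotopy classes of maps of complexes $W\to A$ are the same as graded maps $W\to H^*(A)$. So the given map lifts, and the lift commutes with $\phi$ up to a homotopy. The free algebra functor is $\Sym$, and it preserves homotopy colimits.
\end{proof}

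The following statement takes the place of an explicit calculation of $H^*(G(\F_p),\Z/\ell^n)$. It requires no congruence condition on $p$ and no lower bound on $\ell$.

\begin{proposition}\label{finite}
For each $j$ there is a positive integer that kills the cokernel of
\[
\xi^*:H^j(G'(\F_p),\Z/\ell^n)\to H^j(G(\F_p),\Z/\ell^n)
\]
for all $p\nmid N$, all $\ell\ne p$ and all $n$.
\end{proposition}

\begin{proof}
Let $i$ run over the triples $(p,\ell,n)$. Put $k_i=\Z/\ell^n$ and $k=(\prod_ik_i)\otimes\Q$. For $H\in\{G,G'\}$, let $A_i(H)$ be the algebra of \'etale cochains of $BH_{\overline\F_p}$ with coefficients in $k_i$, and let $\phi$ be induced by the Frobenius endomorphism of $H$.

We use two results from \cite[Proposition 8.8, Theorem 12.2]{Fri}. First, a choice of a prime of $\overline\Q$ above $p$ gives a natural equivalence $A_i(H)\simeq C^*(BH(\CC),k_i)$. Second, the Lang square identifies $B(H(\F_p))$, after $\ell$-completion, with the homotopy equalizer of $1$ and Frobenius on $BH_{\overline\F_p}$. As $BH(\CC)$ is simply connected, the Eilenberg--Moore theorem shows that the natural map
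\begin{equation}\label{lang}
A_i(H)_\phi\to C^*(H(\F_p),k_i)
\end{equation}
is an equivalence.

Put $A(H)=(\prod_iA_i(H))\otimes\Q$. By the first result, $A_i(H)\simeq(\Z\oplus C)\otimes k_i$ as a complex. Here $C$ is independent of $i$, lies in degrees $\ge2$, and is finite free in each degree. Hence
\[
H^*(A(H))=\mathcal S_H\otimes k,
\]
where $\mathcal S_H$ is the algebra of Weyl invariants. Restriction to a maximal torus shows that $\phi$ acts on $\mathcal S_{H,d}\otimes k$ by the family $(p^d\,\mathrm{Fr}_p^{-1})_i$, with $\mathrm{Fr}_p\in\Gal(E/\Q)$.

The bar filtration of $A_i(H)_\phi$ has graded pieces $(\Z\oplus C)\otimes C^{\otimes b}[b]\otimes k_i$ for $b\ge0$. The $b$-th piece lies in degrees $\ge b$, and in each degree it is free of finite rank independent of $i$. Thus the bar construction commutes with the product over $i$, and \eqref{lang} gives
\begin{equation}\label{prod}
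H^j\big(A(H)_\phi\big)=\Big(\prod_iH^j(H(\F_p),k_i)\Big)\otimes\Q .
\end{equation}

By the choice of the $\xi_i$, the map $\mathcal S_{G',d}\to V_{G,d}$ is onto for each $d\geq1$. Choose Galois equivariant sections. After tensoring with $k$ they commute with $\phi$. Lemma~\ref{free} gives equivariant maps
\[
\Sym(V_G\otimes k)\to A(G')\to A(G),
\]
where $V_{G,d}$ is placed in degree $2d$. The composite is an equivalence, because $\mathcal S_G$ is a polynomial algebra on any lift of $V_G$. So $A(G')_\phi\to A(G)_\phi$ is surjective on cohomology. By \eqref{prod}, the product over $i$ of the cokernels in the statement is a torsion group. These cokernels therefore have a common exponent.
\end{proof}

\begin{corollary}\label{upper}
There is an integer $c\ge1$ with $c\,\Cong_{\ell,n}\subseteq\St_{\ell,n}$ for all $\ell$ and $n$.
\end{corollary}

\begin{proof}
A nonzero product has at most $\dim Y$ factors of positive degree. So it suffices to treat a congruence class of degree $0<j\le\dim Y$ at one good place $v\nmid\ell$. We have $H^j(K_v,\Z/\ell^n)=H^j(\sG(\F_v),\Z/\ell^n)$. This group is killed by $|\sG(\F_v)|$, which disposes of the finitely many $v\mid N$.

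Let $v\mid p$ with $p\nmid N$. By Proposition~\ref{finite}, a fixed multiple of our class comes from $G'(\F_p)=\GL_m(R/p)^s$. The ring $R/p$ is a product of fields, so homological stability \cite{vdK} and the choice of $m$ show that this multiple comes from $\GL_\infty(R/p)^s$. It therefore lies in $\xi^*H^j(\mathcal K^s,\Z/\ell^n)$. After multiplication by the order of the torsion in $H^{j+1}(\mathcal K^s,\Z)$, it is the reduction of a class in $\xi^*H^j(\mathcal K^s,\Z)$. Such a class is stable by \eqref{stable}.
\end{proof}

\subsection{A reciprocity law}

Fix $\ell$ and $d$, and let $b_d$ be the order of the torsion in $H_{2d-2}(\mathcal K,\Z)$. Let $E_n/E$ be a finite Galois extension, unramified outside $N\ell$, which contains $\mu_{\ell^n}$ and kills the finite group $H^1(R[1/\ell],\Z/\ell^n(d))$.

Given $\sigma\in\Gal(\overline\Q/E_\infty)$, Chebotarev's theorem provides primes $w\nmid N\ell$ of $E$, of absolute degree one, such that $\sigma|_{E_n}$ is the Frobenius of a prime above $w$. Such a $w$ has $q_w\equiv1\pmod{\ell^n}$. By the universal coefficient theorem, we may choose classes
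\[
x_\sigma\in H^{2d-1}(\mathcal K,\Z_\ell),\qquad\alpha_w\in H^{2d-1}(\GL_\infty(\F_w),\Z/\ell^n)
\]
inducing $\ev_\sigma\circ r_\ell$ and $\ev_{\mathrm{Frob}}\circ r_\ell$ on integral homology. For $\alpha_w$ the twist is trivialized by means of the chosen prime above $w$.

The reduction of $\xi_i$ modulo $w$ factors through $\sG(\F_v)$ for a single place $v$, and $q_v=q_w$. So $\langle\xi_i^*\alpha_w\rangle$ is a congruence class in $\Cong'_{\ell,n}$, and cup product with it is a strict derived Hecke operator at $v$.

\begin{proposition}\label{recip}
The image of $\xi_i^*x_\sigma$ in $H^*(Y,\Q_\ell)$ is $\kappa(s_d(\xi_i)\otimes e_\sigma)$. For all $n$ and $w$ as above,
\[
b_d\,\xi_i^*x_\sigma=b_d\,\langle\xi_i^*\alpha_w\rangle\qquad\text{in }H^{2d-1}(Y,\Z/\ell^n).
\]
\end{proposition}

\begin{proof}
The first assertion holds because $r_\ell$ kills Pontryagin products. By the choice of $E_n$, evaluation at $\sigma$ and at the Frobenius agree on $H^1(R[1/\ell],\Z/\ell^n(d))$. By naturality of $r_\ell$, the class $x_\sigma$ modulo $\ell^n$ and the pullback of $\alpha_w$ to $\mathcal K$ then agree on integral homology. Their difference lies in $\Ext(H_{2d-2}(\mathcal K,\Z),\Z/\ell^n)$, which is killed by $b_d$.
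\end{proof}

\paragraph{Proof of Proposition~\ref{cong}.}
The first inclusion follows from Corollary~\ref{upper}, using the $\ell$-part of $c$. For the second, consider the $\Z_\ell$-algebra generated by the classes $b_d\,\xi_i^*x_\sigma$, for the finitely many $d$ with $V_{G,d}\ne0$. By Proposition~\ref{recip}, its reduction modulo $\ell^n$ lies in $\Cong'_{\ell,n}$ for all $n$. By Lemma~\ref{span}, it has finite index in $H^*(Y,\Z_\ell)_\st$.

It remains to see that the index is $1$ for almost all $\ell$. The classes $\kappa(s_d(\xi_i)\otimes e)$ with $e\in\Hom(K_{2d-1}(R),\Z)$ generate a subring which is a lattice in $H^*(Y,\Q)_\st$. For almost all $\ell$, the module $H^*(Y,\Z_\ell)$ is torsion-free, this lattice spans $H^*(Y,\Z_\ell)_\st$, and the $b_d$ are units. Now apply the second assertion of Lemma~\ref{span}. \hfill$\square$

\section{Trivial cohomology with compact supports}\label{s5}

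The goal of this section is Proposition~\ref{super}. Fix $\ell$ and an embedding $\Q_\ell\hookrightarrow\CC$.

\subsection{The boundary complex}

For a contravariant diagram of complexes $P\mapsto C_P$, let $\Tot C_P$ be the total complex of
\[
C_G\to\bigoplus_{P\text{ of corank }1}C_P\to\bigoplus_{P\text{ of corank }2}C_P\to\cdots .
\]
The Borel--Serre bordification of $\mathsf X$ is contractible, and its boundary is covered by contractible faces whose nerve is the Tits building \cite{BS}. The group $G(\Q)^+$ is transitive on the parabolic subgroups of each type, since $P(\Q)$ meets every component of $G(\R)$. So for every open $\sK'\subseteq\sK_f$ and every coefficient ring $k$,
\begin{equation}\label{bs}
H_c^*(Y(\sK'),k)=H^*\Big(\Tot C^*\big(P(\Q)^+,\Fun(G(\Af)/\sK',k)\big)\Big).
\end{equation}
The maps $\pi_g^*$ and $\widetilde\pi_g^*$ are induced by inclusion and by right translation of functions.

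We must allow for the failure of weak approximation. By \cite[\S3]{San}, the closure of $P(\Q)$ in $P(\R)\times\prod_pP(\Q_p)$ is open and normal, with finite abelian quotient. It contains the local factor at each place of $F$ that has cyclic decomposition group in a splitting field of the Levi subgroup. This applies to the archimedean places. It also applies to each good $v$, since the Levi subgroup has a maximal $F$-torus unramified at $v$.

Let $\overline P\subseteq P(\Af)$ be the intersection of this closure with $P(\Af)$. There is a finite set $S_0$ such that, for all $P$ and all finite $S\supseteq S_0$,
\begin{equation}\label{wa}
\overline P=\overline P_S\times P^S,\qquad P(\Q)^+\text{ is dense in }P(\R)^+\times\overline P_S .
\end{equation}
Let $J_P$ be the admissible representation of $G(\Af)$ on locally constant complex functions on $\overline P\backslash G(\Af)$, and let $J_{P,\Z}$ consist of the integer valued ones.

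\begin{lemma}\label{obvious}
The image of the multiplication map
\[
H^*\Big(\Tot\big(C^*(P(\Q)^+,\Z_\ell)\otimes J_{P,\Z}^{\sK_f}\big)\Big)\to H_c^*(Y,\Z_\ell)
\]
consists of super-trivial classes.
\end{lemma}

\begin{proof}
At a good place $v$, the group $\overline P$ contains the local factor of $P$. By the Iwasawa decomposition, a function in $J_P^{\sK_f}$ does not depend on the component at $v$. So the two pullbacks agree already on cochains.
\end{proof}

An admissible complex representation $\Pi$ of $G(\Af)$ splits functorially as $\Pi_\cI\oplus\Pi'$. Here $\Pi_\cI$ consists of the vectors that are Hecke trivial at almost all primes. The complement $\Pi'$ is spanned by the generalized Hecke eigenvectors whose eigensystem is nontrivial at infinitely many primes. The functor $\Pi\mapsto\Pi_\cI$ is exact and commutes with contragredients.

Call a smooth representation \emph{almost invariant} if it has a finite filtration in whose graded pieces every vector is fixed by $G^S$ for some finite $S$. This property passes to subquotients and extensions. A nonzero almost invariant representation has a nonzero vector fixed by some $G^S$. By the Iwasawa decomposition, $J_P$ is almost invariant. More precisely, $J_P^{\sK'}$ is fixed by $G^S$ for a set $S$ depending only on $\sK'$.

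Put $\mathcal H=\varinjlim H^*(Y(\sK'),\CC)$ and $\mathcal H_c=\varinjlim H^*_c(Y(\sK'),\CC)$. They are admissible and contragredient to each other. The next lemma is essentially contained in \cite{Fr2}; we deduce it from \cite{Fr1}.

\begin{lemma}\label{franke}
The representation $(\mathcal H_c)_\cI$ is almost invariant.
\end{lemma}

\begin{proof}
By \cite[Theorems 14, 18 and 19]{Fr1}, $\mathcal H$ has a finite filtration whose graded pieces are subquotients of direct sums of normalized inductions
\[\operatorname{Ind}_{P(\Af)}^{G(\Af)}(\eta_f\otimes e^\lambda).\]
Here $\eta$ is a unitary automorphic representation of $M$, discrete modulo the center, and $\lambda$ is a dominant real combination of rational characters of $M$.

Suppose that such an induction has nonzero $\cI$-part. For almost all $p$ its Satake parameter is then that of the trivial representation. Let $\rho=\rho_M+\rho_P$ be the half sum of positive roots over $\Q_p$, and let $\mu$ be the real part of the Satake parameter of $\eta_p$. Then $\mu+\lambda=w\rho$ for a Weyl element $w$.

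The spherical function of $\eta_p$ is bounded, so $\mu$ lies in the convex hull of $W_M\rho_M$ \cite[4.7]{Ma}. For a Weyl invariant inner product, this gives $\mu\perp\lambda$ and $|\mu|\le|\rho_M|$. Dominance gives
\[
|\lambda|^2=\langle w\rho,\lambda\rangle\le\langle\rho,\lambda\rangle=\langle\rho_P,\lambda\rangle\le|\rho_P|\,|\lambda| .
\]
But $|\mu|^2+|\lambda|^2=|\rho_M|^2+|\rho_P|^2$. So equality holds throughout, whence $\lambda=\rho_P$ and $\mu\in W_M\rho_M$. The Satake parameter has no imaginary part, so $\eta_p$ is trivial.

The forms in $\eta$ are thus invariant under the closure of $M(\Q)M^S$ for some $S$. Hence $\eta$ is a character trivial on $\overline P$, and the contragredient of the induction is a summand of $J_P$. By duality, $(\mathcal H_c)_\cI$ has a finite filtration by subquotients of the smooth parts of products of the $J_P$. These smooth parts are almost invariant, because $S$ depends only on the level.
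\end{proof}

\subsection{Bounded cochains}

Let $U_G\supseteq\sK$ be the compact form of $G(\CC)$ given by the Cartan involution. Then $U_P=U_G\cap P(\CC)$ and $\sK_P=\sK\cap P(\R)$ are maximal compact subgroups of $P(\CC)$ and $P(\R)^+$. The quotients $U_P/\sK_P$ form a nested family of compact symmetric spaces. Let $\Ch_P$ be the image of $H^*(B\sK_P,\Q)$ in $H^*(U_P/\sK_P,\Q)$. Define two diagrams of algebras, the first with zero differential:
\[
I_P=\Ch_P\otimes\Lambda L_P^\vee\otimes\CC,\qquad D_P=C^*(P(\Q)^+,\Z_\ell)\otimes_{\Z_\ell}\CC .
\]
The point of using $D_P$, rather than $C^*(P(\Q)^+,\CC)$, is that its elements are finite combinations of integral cochains.

\begin{proposition}\label{psi}
There is a morphism of diagrams of algebras $\psi:I\to D$ such that, for each $P$, the induced map $I_P\to H^*(P(\Q)^+,\CC)$ has the following properties.
\begin{enumerate}
\item On $\Ch_P$ it is induced by the classifying map $B(P(\Q)^+)\to B\sK_P$.
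\item On $L_{P,d}^\vee$ it equals $\kappa$ if $d\ge2$. If $d=1$, it restricts to $\kappa$ on arithmetic subgroups.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $A_P=R\Gamma_{\text{\'et}}(BP_{\overline\Q},\Z_\ell)\otimes_{\Z_\ell}\CC$. By the comparison theorem, $A$ is equivalent to the diagram $C^*(BU_P,\CC)$. The group $\mathcal G=\Gal(\overline\Q/E)$, regarded as discrete, acts on $A$. On $H^{2d}(A_P)=\mathcal S_{P,d}\otimes\CC$ it acts by $\chi^{-d}$, where $\chi$ is the cyclotomic character.

The maps of simplicial schemes $B(P(\Q)^+)\times\operatorname{Spec}\overline\Q\to BP_{\overline\Q}$ give a $\mathcal G$-equivariant morphism $f:A\to D$, where $\mathcal G$ acts trivially on $D$. The trivial homomorphisms $P(\Q)^+\to P$ give a second one, $\epsilon:A\to\CC\to D$.

\emph{Step 1: $f$ is homotopic to $\epsilon$.} This is a cochain version of Grothendieck's argument that Chern classes of flat bundles are torsion \cite{Gro}. Choose $\sigma_0\in\mathcal G$ with $\chi(\sigma_0)$ of infinite order. Both morphisms factor through the homotopy coequalizer $A_{\sigma_0}$, which is computed separately at each $P$. By Lemma~\ref{free}, $A_P\simeq\Sym(V_P\otimes\CC)$ equivariantly for $\sigma_0$. Since $\sigma_0-1$ is invertible on $V_P\otimes\CC$, we get $(A_P)_{\sigma_0}\simeq\CC$. So $A_{\sigma_0}$ is the initial diagram. We may therefore fix a path $\gamma$ from $\epsilon$ to $f$ in the space of morphisms of diagrams $A\to D$.

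\emph{Step 2: characteristic classes.} The map $B(P(\Q)^+)\to BP(\CC)$ factors through $BP(\R)^+\simeq B\sK_P$, which has finite type. So $f$ factors through the diagram $C^*(B\sK_P,\CC)$, and $\gamma$ gives a morphism of diagrams
\[
C^*(B\sK_P,\CC)\otimes_{A_P}\CC\to D_P .
\]
By the Eilenberg--Moore theorem, its source is $C^*(U_P/\sK_P,\CC)$. Invariant forms on a compact symmetric space are closed and represent its cohomology, and they restrict to invariant forms. The source is thus equivalent, as a diagram, to its cohomology. Restricting to $\Ch_P\otimes\CC$ gives a morphism satisfying (i).

\emph{Step 3: classes of odd degree.} For $\sigma\in\mathcal G$, the translate $\sigma(\gamma)$ is another path from $\epsilon$ to $f$. The loop $\gamma^{-1}\sigma(\gamma)$ at $\epsilon$ is the same thing as a morphism of diagrams
\[
\lambda_\sigma:\CC\otimes_{A_P}\CC\to D_P .
\]
Its source is $C^*(U_P,\CC)$, which bi-invariant forms identify, as a diagram, with $\Lambda V_P\otimes\CC$. We claim that, for $\sigma\in\Gal(\overline\Q/E_\infty)$, $x\in V_{P,d}$ and $z\in H_{2d-1}(P(\Q)^+,\Z)$,
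\begin{equation}\label{loop}
\langle\lambda_\sigma(x),z\rangle=\pm\,e_\sigma\big(\kappa_d(x)z\big),
\end{equation}
with a sign depending only on conventions.

We may take $x=s_d(\xi)$. This class is defined on $BP_E$, so it gives an equivariant map of complexes $\CC(-d)[-2d]\to A_P$. Evaluation at $z$ gives a map $D_P\to\CC[1-2d]$. Composing these with $f$, we get an equivariant map $\CC(-d)\to\CC[1]$, that is, an element of $H^1(\mathcal G,\CC(d))$. By the definition in Section~\ref{s2.3}, this element is $r_\ell(\xi_*z)$. With $\epsilon$ in place of $f$ we get zero.

The path $\gamma$ is a homotopy between the two underlying maps. The difference of the two elements is represented by the cocycle that compares this homotopy with its translates. Its value at $\sigma$ is the value of $\lambda_\sigma$ on the suspension of $s_d(\xi)$, paired with $z$. If $\sigma$ fixes $E_\infty$, then coboundaries vanish at $\sigma$, and \eqref{loop} follows.

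By Lemma~\ref{span}, choose $\sigma_j\in\Gal(\overline\Q/E_\infty)$ such that the $e_{\sigma_j}$ form a basis of $K_{2d-1}(\mathcal O_E)_\CC^\vee$. The rule $x\otimes e_{\sigma_j}\mapsto\pm\lambda_{\sigma_j}(x)$ defines a morphism of diagrams of complexes
\[
V_{P,d}\otimes K_{2d-1}(\mathcal O_E)_\CC^\vee[1-2d]\to D_P .
\]
Restrict it to the $\Gal(E/\Q)$-invariants, which we identify with $L_{P,d}^\vee\otimes\CC$. By \eqref{loop} it satisfies (ii). Sum over $d$, extend to the free algebra $\Lambda L_P^\vee\otimes\CC$, and multiply by the morphism of Step 2.
\end{proof}

\subsection{Comparison with the arithmetic manifold}

We write $H_\sm^*$ for cohomology in the category of smooth representations.

\begin{lemma}\label{semilocal}
Let $S\supseteq S_0$ be finite, let $C\subseteq\overline P_S$ be a compact open subgroup, and put $\Delta=P(\Q)^+\cap C$. Then $\psi$ and restriction induce an isomorphism
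\[
I_P\otimes H^*_\sm(P^S,\CC)\xrightarrow{\ \sim\ }H^*(\Delta,\CC).
\]
\end{lemma}

\begin{proof}
All coefficients are complex. We treat in turn the unipotent radical, the semisimple part and the center.

The group $\Delta\cap N_P$ is an increasing union of lattices in $N_P(\R)$. By Nomizu's theorem, its cohomology is that of the Lie algebra $\mathfrak n_P$. Since $N_P(\Q)$ is dense in $(N_P)_S$, the image $\Delta_M$ of $\Delta$ in $M(\Q)$ is the intersection of $M(\Q)^+$ with the image of $C$. Let $a$ be a central rational cocharacter of $M$ which is positive on $\mathfrak n_P$. For an integer $u>1$ that is close to $1$ at the primes of $S$, the element $a(u)$ is central in $\Delta_M$. It has no eigenvalue $1$ on $H^{>0}(\mathfrak n_P)$. The Hochschild--Serre spectral sequence gives $H^*(\Delta)=H^*(\Delta_M)$.

Let $\widetilde M$ be the simply connected cover of the derived group of $M$, and let $Z$ be the connected center. Let $\widetilde\Delta$ and $\Delta_Z$ be the preimages of $\Delta_M$ in $\widetilde M(\Q)$ and $Z(\Q)$. Their product has finite index in the preimage of $\Delta_M$ under the central isogeny $\widetilde M\times Z\to M$. So $\widetilde\Delta\times\Delta_Z\to\Delta_M$ has finite kernel and normal image, and its cokernel is an abelian torsion group. Hence
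\[
H^*(\Delta)=\big(H^*(\widetilde\Delta\times\Delta_Z)\big)^{\Delta_M}.
\]

The theorem of Blasius--Franke--Grunewald \cite[Theorem 1]{BFG} implies the following for a simply connected almost simple group. In any fixed degree, the cohomology of a $\Sigma$-congruence subgroup equals the continuous cohomology of the real points, once the finite set of primes $\Sigma$ is large enough. Pass to the limit over $\Sigma$ disjoint from $S$, as in \cite{BY}. Applying this to a normal subgroup of finite index in $\widetilde\Delta$ that is a product over the simple factors, we obtain $H^*(\widetilde\Delta)=H^*_\ct(\widetilde M(\R))$. By Proposition~\ref{arch} for $\widetilde M$, this is
\[\Ch(\widetilde M)\otimes\Lambda\Big(\bigoplus_{d\ge2}L_{P,d}^\vee\Big).\]
The group $\Delta_M$ acts through $\pi_0(M(\R)^+)=\pi_0(\sK_P)$, onto which it maps by \eqref{wa}. It fixes the second factor, whose classes extend to $M(\R)$. The invariants in the first factor are $\Ch_P\otimes\CC$, because the compact dual of $Z$ is a torus and has no nonzero rational characteristic classes of positive degree. By Chern--Weil theory, this copy of $\Ch_P$ is the one in Proposition~\ref{psi}(i), up to a nonzero scalar in each degree; compare \cite[Proposition A.3]{Sa}.

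Finally, let $X$ be the quotient of $Z^S$ by its maximal compact subgroup. Finiteness of the class number gives an exact sequence
\[
0\to L_{P,1}\to\Delta_Z\otimes\Q\to X\otimes\Q\to0,
\]
where $L_{P,1}$ is the rationalized unit group of $Z$. Unipotent and semisimple $p$-adic groups have no higher smooth cohomology with trivial coefficients \cite[X.2]{BW}. So $H^*_\sm(P^S)=\Hom(\Lambda X,\CC)$, and
\[
H^*(\Delta_Z)=\Hom(\Lambda\Delta_Z,\CC)=\Lambda L_{P,1}^\vee\otimes H_\sm^*(P^S)
\]
for any extension to $\Delta_Z$ of the functionals in $L_{P,1}^\vee$. The K\"unneth formula and Proposition~\ref{psi} now give the assertion.
\end{proof}

\begin{proposition}\label{model}
The morphism $\psi$ and multiplication of cochains by functions induce an isomorphism of $I_G$-modules with $G(\Af)$-action
\[
H^*\big(\Tot(I_P\otimes J_P)\big)\xrightarrow{\ \sim\ }(\mathcal H_c)_\cI .
\]
\end{proposition}

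\begin{proof}
Put $\mathcal C_P=\varinjlim_{\sK'}C^*(P(\Q)^+,\Fun(G(\Af)/\sK',\CC))$. By \eqref{bs}, $\Tot\mathcal C_P$ computes $\mathcal H_c$. The terms of $\mathcal C_P$ are the smooth parts of representations coinduced from the trivial group, so they are injective smooth representations. We have $I_G$-linear morphisms of diagrams
\begin{equation}\label{factorization}
I_P\otimes J_P\to D_P\otimes J_P\to\mathcal C_P .
\end{equation}
Let $\mathcal N$ be the cone of $\Tot(I_P\otimes J_P)\to\Tot\mathcal C_P$. Its cohomology is bounded and admissible. Since $J_P=(J_P)_\cI$, we must show that $H^*(\mathcal N)_\cI=0$.

Let $S\supseteq S_0$ be finite, let $K_S\subseteq G_S$ be compact open, and put $W=\CC[G_S/K_S]$, with trivial action of $G^S$. By \eqref{wa}, the groups $P(\Q)^+$ and $\overline P$ have the same finitely many orbits on $G_S/K_S$. Let $C_x\subseteq\overline P_S$ be the stabilizers of representatives $x$. Shapiro's lemma gives
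\[
\Ext^*(W,J_P)=\bigoplus_xH_\sm^*(P^S,\CC),\qquad\Ext^*(W,\mathcal C_P)=\bigoplus_xH^*(P(\Q)^+\cap C_x,\CC),
\]
and $J_P\to\mathcal C_P$ induces the restriction maps. By Lemma~\ref{semilocal}, the composite \eqref{factorization} induces an isomorphism on $\Ext^*(W,-)$ for every $P$. Hence $\Ext^*(W,\mathcal N)=0$.

Next, $\Ext^*(W,\Pi')=0$ for every admissible $\Pi$. Indeed, this group equals $\Ext^*(\Pi'^\vee,W^\vee)$, and $\Pi'^\vee$ is the union of a sequence of finitely generated subrepresentations. The Bernstein center surjects onto the spherical Hecke algebra. So each of these subrepresentations is killed by a product of elements of the Bernstein centers at primes outside $S$ which acts as the identity on $W^\vee$. The $\Ext$ groups therefore vanish for each subrepresentation, and so for the union.

We thus have a spectral sequence
\[
\Ext^a\big(W,H^b(\mathcal N)_\cI\big)\Longrightarrow0 .
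\]
Suppose that $b$ is minimal with $H^b(\mathcal N)_\cI\ne0$. Then $\Hom(W,H^b(\mathcal N)_\cI)=0$ for all $S$ and $K_S$. So this representation has no nonzero vector fixed by any $G^S$. But it is almost invariant by Lemma~\ref{franke}, a contradiction.
\end{proof}

\paragraph{Proof of Proposition~\ref{super}.}
Take $\sK_f$-invariants in Proposition~\ref{model}. By \eqref{factorization}, every class in $(\mathcal H_c)_\cI^{\sK_f}$ comes from $\Tot(D_P\otimes J_P^{\sK_f})$. This is the extension of scalars to $\CC$ of the complex in Lemma~\ref{obvious}. Hence $(\mathcal H_c)_\cI^{\sK_f}$ lies in the complex span of the super-trivial classes of $H_c^*(Y,\Z_\ell)$. That span lies in $H_c^*(Y,\CC)_\tr$, which in turn lies in $(\mathcal H_c)_\cI^{\sK_f}$. So the three spaces are equal, and the assertion descends to $\Q_\ell$. \hfill$\square$

The equality just proved, together with Poincar\'e duality, also gives the following.

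\begin{corollary}\label{omit}
The space $H^*(Y,\Q)_\tr$ does not change if finitely many places are omitted from its definition.
\end{corollary}

\section{Structure of the derived Hecke action}\label{s6}

\subsection{Proof of Theorem~\ref{main}}

We first show that $\TT_\ell$ preserves the trivial cohomology. Let $e$ be the Hecke projector onto $H^*(Y,\Q)_\tr$. By Corollary~\ref{omit}, there are integral Hecke operators $e_1,e_2$, supported on disjoint finite sets of good places prime to $\ell$, which act on $H^*(Y,\Q)$ as the same nonzero multiple of $e$. Let $u$ be the order of the torsion in $H^*(Y,\Z)$. Then $ue_1=ue_2$ on $H^*(Y,\Z)$, and so $u^2e_1=u^2e_2$ on $H^*(Y,\Z/\ell^n)$ for every $n$. Each local derived Hecke algebra commutes with $e_1$ or with $e_2$. Hence $u^2e_1$ is central in $\TT_{\ell,n}$, and $\TT_\ell$ commutes with $e$.

Let $b\in H^*(Y,\Z_\ell)_\st$. By Proposition~\ref{cong}, the reduction of $c_\ell b$ lies in $\Cong'_{\ell,n}$ for all $n$. So
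\begin{equation}\label{cup}
\text{cup product with $c_\ell b$ belongs to $\TT'_\ell$.}
\end{equation}
In particular, cup product with stable classes preserves $H^*(Y,\Q_\ell)_\tr$. Since $\kappa$ is defined over $\Q$, the algebra $\Lambda L^\vee$ preserves $H^*(Y,\Q)_\tr$.

Now let $t=\varprojlim t_n\in\TT_\ell$. Lemma~\ref{dual} attaches to $t_n$ a class $a_n\in\Cong_{\ell,n}$. By Proposition~\ref{cong}, $c_\ell a_n$ is the reduction of some $b_n\in H^*(Y,\Z_\ell)_\st$. Let $b$ be a limit point of the $b_n$ in this compact module. Then
\[
\int_Y\big(c_\ell\,t(x)-x\cup b\big)\cup y=0
\]
for all $x\in H^*(Y,\Z_\ell)$ and all super-trivial $y\in H_c^*(Y,\Z_\ell)$. By Proposition~\ref{super}, the same holds for all $x\in H^*(Y,\Q_\ell)$ and all $y\in H^*_c(Y,\Q_\ell)_\tr$.

If $x$ is Hecke trivial, then so is $c_\ell t(x)-x\cup b$. By Poincar\'e duality this class vanishes in $H^*(Y,\Q_\ell)$. Taking $x=1$ gives $t(1)=b/c_\ell$ there, which proves (i). Part (ii) follows from (i) and \eqref{cup}.

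For almost all $\ell$ we have $c_\ell=1$, and $H^*(Y,\Z_\ell)$ is torsion-free. By Corollary~\ref{omit}, its trivial part is then its intersection with $H^*(Y,\Q_\ell)_\tr$. So (iii) also follows from (i) and \eqref{cup}. \hfill$\square$

\subsection{The module structure and proof of Corollary~\ref{compact}}

By Theorem~\ref{main}, it remains to describe the trivial cohomology as a module over $\Lambda L^\vee$. The answer is a form of Franke's model \cite{Fr2}.

\begin{proposition}\label{module}
As a $\Lambda L^\vee$-module, $H^*(Y,\CC)_\tr$ is Poincar\'e dual to the cohomology of the finite dimensional complex $\Tot(I_P\otimes J_P^{\sK_f})$. The kernel of $\kappa$ is the annihilator in $\Lambda L^\vee$ of
\[
I_G^\circ=\ker\Big(I_G\to\prod_{P\ne G}I_P\Big).
\]
\end{proposition}

\begin{proof}
The first assertion follows from Proposition~\ref{model} and the proof of Proposition~\ref{super}. Each $I_P$ has zero differential. So the cohomology of the complex is a direct sum of $I_G$-modules, one for each corank, and the summand of corank zero is $I_G^\circ\otimes J_G^{\sK_f}$. Thus $\ker\kappa$ annihilates $I_G^\circ$.

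The term indexed by $P$ lies in total degrees at most $\dim Y-\dim N_P$. So integration over $Y$ vanishes on the summands of positive corank. If $a\in\Lambda L^\vee$ annihilates $I^\circ_G$, then $\int_Y\kappa(a)\cup y=0$ for all $y\in H_c^*(Y,\CC)_\tr$, and hence $\kappa(a)=0$.
\end{proof}

\paragraph{Proof of Corollary~\ref{compact}.}
Here $G$ is the only parabolic subgroup. Proposition~\ref{model} reads $I_G\otimes J_G^{\sK_f}\cong H^*(Y,\CC)_\tr$. By Proposition~\ref{psi}, this is the complexification of the map in the corollary. So that map is an isomorphism, and it identifies the natural lattices at almost all $\ell$. The remaining assertions follow from Theorem~\ref{main} and Proposition~\ref{arch}(iii). \hfill$\square$

\subsection{Two examples}\label{s6.3}

\begin{example}[Freeness can fail without compactness]
Let $\sG=\SL_2$ over a totally imaginary quartic field, and let $B$ be the Borel subgroup. Then $I_G=\Lambda(a_1,a_2)$ with $\deg a_i=3$, and $I_B=\Lambda(u)$ with $\deg u=1$. By Proposition~\ref{module}, the derived Hecke algebra acts on $H^*(Y,\Q_\ell)_\tr$ through the local ring $\Lambda(a_1,a_2)/(a_1a_2)$. The space $u\otimes J_B^{\sK_f}$ gives a nonzero direct summand of the trivial cohomology which is killed by $a_1$ and $a_2$. So the trivial cohomology is not free over this ring.
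\end{example}

\begin{example}[Exceptional primes cannot be avoided integrally]
Let $\sG=\SL_1(\mathsf D)$ for a quaternion division algebra over an imaginary quadratic field, and let $\ell$ be any prime. Shrink the level at a place above $\ell$ to obtain a covering $Y'\to Y$ of closed connected oriented $3$-manifolds whose degree is divisible by $\ell$. The congruence classes on $Y'$ at places prime to $\ell$ are pulled back from $Y$. So $\Cong_{\ell,1}$ vanishes in degree $3$ on $Y'$. Lemma~\ref{dual}, with $x=y=1$, shows that $\int_{Y'}t(1)\equiv0\pmod\ell$ for every $t\in\TT_\ell$. The generator of $H^3(Y',\Z_\ell)$ is stable, but it does not lie in $\TT_\ell\cdot1$. Thus the conclusion of Theorem~\ref{main}(iii) fails at $\ell$ for this level.
\end{example}

\end{document}
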